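\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
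\numberwithin{equation}{section}

\begin{document}
\title{The non-abelian fundamental group with modulus\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lefschetz theorems for the full fundamental group with modulus of a strictly semi-stable projective scheme of mixed characteristic and relative dimension at least three. None of the degree bounds depends on the modulus. Restriction to any transversal hypersurface of degree at least $d(n)$ is an equivalence on $\ell$-adic representations of rank $n$. In large degree, the fundamental groups with modulus are themselves isomorphic, unless a component of the reduction of the hypersurface lies in one of countably many one-parameter families. For every transversal hypersurface of degree $d$, the two ramification filtrations agree up to a factor $1+O(1/d)$. The uniformity comes from a Harnack inequality: the conductors of a finite \'etale cover along two components of the closed fiber differ by at most a constant independent of the cover.
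\end{abstract}

\section*{Introduction}

By a theorem of Grothendieck \cite{SGA2}, a smooth projective variety of dimension at least three has the same fundamental group as its smooth hypersurface sections. Esnault--Kindler \cite{EK16} extended this to tame covers of the complement of a normal crossing divisor. For wild covers one has to bound the ramification by a divisor $D$. Kerz--Saito \cite{KS14} proved the resulting statement for abelian covers in characteristic $p$, for hypersurfaces that are sufficiently ample in terms of $D$. Deligne's related question on preserving the monodromy of local systems of bounded rank and ramification in characteristic $p$ is studied by Esnault--Srinivas \cite{ES21} and Hu--Teyssier \cite{HT25}.

This paper concerns mixed characteristic. Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. Let $X$ be a connected strictly semi-stable scheme over $\calO_K$ of relative dimension $\delta\ge1$, with a fixed closed immersion into a projective space. Let $C$ be a simple normal crossing divisor containing the closed fiber $X_k=\bigcup_{j\in J}C_j$, and put $U=X-C$. We call a hypersurface section $Y$ \emph{transversal} if $Y+C$ is a reduced simple normal crossing divisor.

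A \emph{modulus} is a divisor $D=\sum_{j\in J}m_jC_j$ with real coefficients $m_j\ge1$. The group $\pi_1(X,D)$ is the quotient of $\pi_1(U)$ classifying the covers whose non-logarithmic Abbes--Saito conductor \cite{AS02} along each $C_j$ is at most $m_j$. Ramification along the horizontal components of $C$ is tame, and we put no condition on it. For transversal $Y$ we write $E=D|_Y$. Ooe proved the following analogue of the theorem of Kerz--Saito.

\begin{thm}[{\cite[Theorem 2.3]{O25b}}]
Let $D$ have integer coefficients and let $\delta\ge3$. If $Y$ is transversal and sufficiently ample for $(X,D)$, then $\pi_1^{\mathrm{ab}}(Y,E)\to\pi_1^{\mathrm{ab}}(X,D)$ is an isomorphism.
\end{thm}

The ampleness condition there is a list of cohomological vanishing conditions that depends on $D$. The proof is an induction on the order of a character, so it is confined to abelian covers. We treat arbitrary covers, and all moduli at once.

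\begin{thm}\label{intro}
Let $\delta\ge3$. There are constants $c$, $d_0$ and $d(n)$ for $n\ge1$, depending only on $(X,C)$, the embedding and $n$, with the following properties. For every transversal $Y$ of degree $d$ and every modulus $D$, the inclusion induces a surjection
\begin{equation}\label{map}
\pi_1(Y,E)\longrightarrow\pi_1(X,D).
\end{equation}
\begin{enumerate}
\item[\textup{(1)}] Let $\Lambda$ be a discrete field of characteristic $\ne p$, or $\overline{\Q}_\ell$ with $\ell\ne p$. If $d\ge d(n)$, then \eqref{map} induces an equivalence on continuous $\Lambda$-representations of dimension at most $n$.
\item[\textup{(2)}] On each component of $X_{\bar k}$ there are countably many families of divisors of dimension at most one, independent of $Y$ and $D$, such that \eqref{map} is an isomorphism whenever $d\ge d_0$ and no component of $Y_{\bar k}$ belongs to one of them.
\item[\textup{(3)}] If $d>c$, then $\pi_1(Y,E)$ is a quotient of $\pi_1\bigl(X,(1-c/d)^{-1}D\bigr)$, compatibly with the maps to $\pi_1(X,D)$.
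\end{enumerate}
\end{thm}

Thus, if $k$ is uncountable and $Y$ is very general of degree at least $d_0$, then $\pi_1(Y,E)\cong\pi_1(X,D)$ for all $D$. For countable $k$, the families in (2) might exhaust the hypersurfaces defined over $\calO_K$, and we do not know whether this exception is needed. Parts (1) and (3) have no exceptions. Bounds independent of $D$ are impossible in characteristic $p$, where the cover $T^p-T=f$ of affine space splits over the hypersurface $f=0$.

The reason for the uniformity is the following inequality.

\begin{thm}[Theorem \ref{harnack}]
There is a constant $c'$, depending only on $(X,C)$, such that the conductors of any finite \'etale cover of $U$ along any two components of $X_k$ differ by at most $c'$.
\end{thm}

We compute conductors at generic points with perfect residue field, following Borger \cite{Bo04} and Saito \cite{Sa23}. At such a point, the leading coefficient of the discriminant is the inverse of the product of all the characteristic forms. This is a variant of a formula of Kato \cite{Ka87}. A single inequality for discriminants over two-dimensional regular rings then bounds both the poles of this product and the loss of ramification on $Y$. It is in the tradition of the semi-continuity and convexity arguments of \cite{La81,Lu93,Ra05}. To pass from discriminants to conductors we take products with extensions of $K$ of prescribed slope, an adaptation of the usual device of twisting by a sheaf of known slope. In equal characteristic, the decrease of conductors under pullback is due to Hu \cite{Hu23}.

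Section 1.1 contains the local statements on discriminants. Section 1.2 bounds the poles of characteristic forms and proves the Harnack inequality. Section 2 compares the conductors on $X$ and on $Y$, also for $\delta=2$, and deduces Theorem \ref{intro}.

\tableofcontents

\section{Ramification theory}

Conductors do not change under unramified extensions of $K$. Until the deduction of Theorem \ref{intro} at the end of the paper, we therefore assume that $k$ is algebraically closed, replacing $X$ by a connected component if necessary. Fix a uniformizer $\pi$ of $K$ and a compatible system $(\pi^a)_{a\in\Q}$ in $\overline K$. For an algebraically closed field $\kappa\supset k$, put $\calO_\kappa=\calO_K\otimes_{W(k)}W(\kappa)$ and $K_\kappa=\calO_\kappa[1/\pi]$. Teichm\"uller representatives are written $[\,\cdot\,]$.

\subsection{Local theory}

Let $\calK$ be a complete discrete valuation field with normalized valuation $v$ and residue field $F$ of characteristic $p$. Consider a torsor over $\calK$ under a finite group $G$. We write $G^a\subset G$ for the image of the non-logarithmic ramification group of index $a$, and $\Gr^aG=G^a/G^{a+}$. The \emph{conductor} is the least $r\ge1$ with $G^{r+}=1$. It is rational, and with this convention it equals $1$ for all tame torsors. We use the following facts.

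\begin{enumerate}
\item[(R1)] (\cite{AS02}, \cite{Sa23}.) The groups $G^1$ and $G^{1+}$ are the inertia and wild inertia groups. If $F$ is perfect, $G^a$ is the classical upper ramification group of index $a-1$. Over an extension of ramification index $e$, the group of index $ea$ is contained in $G^a$. Abelian characters have integer conductors. Finally, let $\calO_\calK[T_1,\dots,T_l]/(f_1,\dots,f_{l'})$ be the normalization of $\calO_\calK$ in the torsor and let $a>r$. Then the $|G|$ geometric points lie in distinct geometric connected components of the affinoid $\{v(T_i)\ge0,\ v(f_i)\ge a\}$.

\item[(R2)] (\cite[Sections 1.1 and 4.3]{Sa23}.) For $a>1$ the group $\Gr^aG$ is an $\mathbf F_p$-vector space, and there is an injection, the characteristic form,
\[
\ch\colon\Hom(\Gr^aG,\mathbf F_p)\longrightarrow
\Hom_{\overline F}\bigl(\frakm^a_{\overline\calK}/\frakm^{a+}_{\overline\calK},\mathrm H_1(L_{\overline F/\calO_\calK})\bigr).
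\]
It is compatible with quotients of $G$ and functorial for extensions of ramification index one. Each $g\in\calO_\calK$ has a class $wg\in\mathrm H_1(L_{\overline F/\calO_\calK})$. On $\frakm_\calK/\frakm_\calK^2$ the map $w$ is linear, and $w(g^p+g')=wg'$ for $g'\in\frakm_\calK$. The classes of a uniformizer and of lifts of a $p$-basis of $F$ form a basis.

\item[(R3)] (\cite[Theorem 2.3]{Sa20}.) An extension is \emph{tangentially dominant} if it induces an injection on the symmetric algebras of the spaces $\mathrm H_1(L)$. Such an extension has ramification index one and does not change $G^a$ for $a>1$. Hence it does not change $G^1$ either.

\item[(R4)] (\cite[Theorem 1.1]{O25a}.) The characteristic form of an abelian character of conductor $a>1$ maps $\frakm_\calK^a/\frakm_\calK^{a+1}$ into $\mathrm H_1(L_{F^{1/p}/\calO_\calK})$.
\end{enumerate}

Assume now that $F$ is algebraically closed. For $f,g\in\overline\calK^\times$, write $f\sim g$ if $f/g$ is a unit whose residue is a root of unity. For a finite separable extension $L/\calK$ and a uniformizer $\varpi$ of $L$ with minimal polynomial $f$, put $\frakD_{L/\calK}(\varpi)=f'(\varpi)$.

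\begin{lemma}\label{disc}
Let $L/\calK$ be a finite Galois extension with group $G$, and let $\varpi$ be a uniformizer of $L$.
\begin{enumerate}
\item[\textup{(1)}] For an intermediate field $M$, we have $\frakD_{L/\calK}(\varpi)\sim\frakD_{L/M}(\varpi)\,\frakD_{M/\calK}(N_{L/M}\varpi)$.
\item[\textup{(2)}] Let the conductor $r$ be greater than $1$. Put $q=|G^r|$, $L_0=L^{G^r}$ and $\pi'=N_{L/\calK}\varpi$. Regard $\ch(\chi)/w\pi'$ as an element of $\frakm^{-r}/\frakm^{-r+}$. Then
\[
\prod_{0\ne\chi\in\Hom(G^r,\mathbf F_p)}\frac{\ch(\chi)}{w\pi'}\ \sim\
\frac{\frakD_{L_0/\calK}(N_{L/L_0}\varpi)}{\frakD_{L/\calK}(\varpi)^q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Tate's argument \cite[IV, \S1]{Se68}. Let $g$ be the minimal polynomial of $\varpi$ over $M$ and put $\varpi_M=N_{L/M}\varpi$. The quotient $\frakD_{L/\calK}(\varpi)/\frakD_{L/M}(\varpi)$ is the product of $(\sigma g-g)(\varpi)$ over the embeddings $\sigma\ne\mathrm{id}$ of $M$. Every coefficient of $\sigma g-g$ is divisible by the constant term $\pm(\sigma\varpi_M-\varpi_M)$. So this term dominates.

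(2) Let $f$ be the minimal polynomial of $\varpi$. Put $\varepsilon=\sigma\varpi-\varpi$ for some $\sigma\ne1$ in $G^r$, and choose $\gamma$ of valuation $r$. By \cite[Proposition 1.2, Theorem 2.4]{Sa20}, the reduction of $f(\varpi+\varepsilon T)/\gamma$ is a separable additive polynomial $\varphi=\sum_{i=0}^l\varphi_iT^{p^i}$ of degree $q=p^l$. Moreover $\ch(\chi)/w\pi'=\pm c_\chi/\gamma$, where $c_\chi\varphi=g_\chi^p-g_\chi$ for an additive polynomial $g_\chi$. The last equation gives $\sum_i(c_\chi\varphi_i)^{1/p^i}=0$. Hence the $q$ elements $c_\chi$ are the roots of $\sum_i(\varphi_iT)^{q/p^i}$, and
\[
\prod_{\chi\ne0}c_\chi=\pm\varphi_l/\varphi_0^q.
\]
Now $\varphi_0$ is the residue of $\varepsilon f'(\varpi)/\gamma$, and $\varphi_l$ is the residue of $\varepsilon^q\gamma^{-1}\prod_{\sigma\notin G^r}(\varpi-\sigma\varpi)$. Apply (1) with $M=L_0$.
\end{proof}

We specialize to $\calK=K_\kappa$. The \emph{leading coefficient} $\lc(f)\in\kappa^\times$ of $f\in\overline K_\kappa^\times$ is the residue of $f/\pi^{v(f)}$.

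\begin{definition}
Let $W$ be a $G$-torsor over $K_\kappa$. For $a>1$ and a character $\chi\ne0$ of $\Gr^aG$, define $\omega(\chi)\in\kappa^\times$ by $\ch(\chi)(\pi^a)=\omega(\chi)\,w\pi$. We call $\omega(\chi)$ a \emph{form} of $W$, of \emph{slope} $a$ and \emph{weight} $1/|G^a|$. The forms whose slope is the conductor are the \emph{top forms}. Given a valuation $\ord$ on $\kappa$ that is trivial on $k$, put
\[
s(W)=\int_1^\infty\Bigl(1-\frac1{|G^a|}\Bigr)da,\qquad
\lambda(W)=\sum_{a>1}\ \sum_{\chi\ne0}\frac{\ord\omega(\chi)}{|G^a|}.
\]
\end{definition}

The forms of slope $a$ have total weight $1/|G^{a+}|-1/|G^a|$. Thus all the weights add up to less than $1$, and those of slope less than $u$ add up to less than $1/|G^u|$.

Put $e=|G^1|$. The algebra of $W$ is a product of copies of a field $L$ of degree $e$. By the classical formula for the different, the discriminant of its maximal order has valuation
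\begin{equation}\label{valdisc}
|G|\,\bigl(s(W)+1-1/e\bigr).
\end{equation}
Choose a uniformizer $\varpi$ of $L$ with $\varpi^e\sim\pi$, and take the elements $1,\varpi,\dots,\varpi^{e-1}$ in each copy. We call this a \emph{normalized basis}. Its discriminant $\mathfrak d(W)$ satisfies $\mathfrak d(W)\sim\frakD_{L/K_\kappa}(\varpi)^{|G|}$. In the tame case its leading coefficient is a root of unity. So Lemma \ref{disc}(2) and induction on the number of slopes give
\begin{equation}\label{lambda}
\lambda(W)=-\frac1{|G|}\ord\lc\mathfrak d(W).
\end{equation}

\begin{remark}\label{tame}
Let $N$ be prime to $p|G|$. Replacing $(K,\pi)$ by $(K(\pi^{1/N}),\pi^{1/N})$ multiplies $s(W)$ by $N$ and does not change $\lambda(W)$. To see the latter, multiply the elements of a normalized basis by suitable powers of $\pi^{1/N}$ and reorder them. The result differs from a new normalized basis by a matrix that is triangular modulo $\pi^{1/N}$, with roots of unity on the diagonal. Now use \eqref{lambda}.
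\end{remark}

The following inequality is our main local tool.

\begin{prop}\label{two}
Let $A$ be a two-dimensional complete regular local $\calO_K$-algebra. Let $t,z$ be non-associate prime elements such that $A/t$ is regular and either $\pi=t$ or $\pi=tz$. Let $B$ be the normalization of $A$ in a $G$-torsor $W$ over $A[1/tz]$. It is a free $A$-module, and we write its discriminant as a unit times $t^{n_t}z^{n_z}$. Assume that the residue fields of $B$ above $(t)$ are separable over $\Frac(A/t)$.

Let $\kappa$ be an algebraic closure of $\Frac(A/t)$, with its valuation $\ord$, and let $x\colon A_{(t)}\to\calO_\kappa$ be an $\calO_K$-homomorphism lifting the inclusion of residue fields. Then $B\otimes_{A,x}\calO_\kappa$ is the maximal order of $W_x$, and
\[
\lambda(W_x)\ge
\begin{cases}
-\dfrac{n_z}{|G|}\ord z&\text{if }\pi=t,\\[3mm]
\Bigl(\dfrac{n_t-n_z}{|G|}-1\Bigr)\ord z&\text{if }\pi=tz.
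\end{cases}
\]
\end{prop}

\begin{proof}
Let $\mathfrak r$ be the radical of $B_{(t)}$. It is principal, and $(B_{(t)}/\mathfrak r)\otimes\kappa$ is reduced by separability. Hence $B\otimes\calO_\kappa$ is the maximal order, $\mathfrak r$ generates its radical, and $\mathfrak r^e=tB_{(t)}$.

Put $B^i=B\cap\mathfrak r^i$, so that $B^e=tB$. For $0\le i<e$ the $A/t$-module $B^i/B^{i+1}$ is torsion free, hence free. Lifting bases of these modules gives an $A$-basis of $B$. Express it in a normalized basis of $W_x$. Modulo $\pi$, the matrix is block triangular with $e$ square diagonal blocks of size $|G|/e$.

An entry of the $i$-th diagonal block is the residue of $\beta/\varpi^i$ in one factor of $W_x$, for some $\beta\in B^i$. Up to a root of unity, its $e$-th power is the residue of $(\beta^e/t^i)(t/\pi)^i$. Since $\beta^e/t^i\in B$, its residue is integral over $A/t$. So the entry has valuation at least $-(i/e)\ord(\pi/t)$. The square of the determinant therefore has valuation at least $-|G|\ord(\pi/t)$, and
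\[
\ord\lc(t^{n_t}z^{n_z})\ge\ord\lc\mathfrak d(W_x)-|G|\ord(\pi/t).
\]
The left side is $n_z\ord z$ if $\pi=t$, and $(n_z-n_t)\ord z$ if $\pi=tz$. We conclude by \eqref{lambda}.
\end{proof}

\begin{remark}\label{sep}
Let $A_0\subset A_1\subset\cdots$ be finite extensions of two-dimensional complete regular local rings in which $t$ stays prime. Suppose that the discrete valuation ring $A_\infty=\bigcup_m(A_m)_{(t)}$ has perfect residue field. Then, for a fixed torsor, the separability hypothesis holds over $A_m$ for all large $m$. Indeed, the normalization of $A_\infty$ is finite, and its quotient by its radical is \'etale over the residue field. Module generators of this normalization and a generator of its radical are defined at a finite level, and \'etaleness descends.
\end{remark}

Next we explain how $s$ detects the conductor.

\begin{lemma}\label{aux}
Let $u\ge1$ be rational. There are finite Galois extensions $K_\nu/K$, $\nu\ge1$, whose groups $Q_\nu$ satisfy $Q_\nu^{u+}=1$ and $|Q_\nu^u|\to\infty$. For a torsor $W$ over $K_\kappa$ of conductor $r$, the $G\times Q_\nu$-torsors $W_\nu=W\times_K\Spec K_\nu$ satisfy
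\[
\lim_\nu s(W_\nu)=u-1\quad\text{if }r\le u,\qquad
\liminf_\nu s(W_\nu)\ge u-1+\frac{r-u}2\quad\text{if }r\ge u.
\]
\end{lemma}

\begin{proof}
For $u=1$ take tame extensions. For $u>1$ we must show that the graded piece of index $u$ of the absolute Galois group $G_K$ is infinite. For integers $u$ this follows from Serre's class field theory \cite{Se61}, which identifies the corresponding piece of $G_K^{\mathrm{ab}}$ with $\pi_1(\mathbf G_a)$. Tame base change gives the case $u\in\Z_{(p)}$. For general $u$, we can consequently find a Galois extension $M/K$ of conductor less than $u$ whose degree $h$ satisfies $hu\in\Z$. Let $\iota$ be the normalized valuation of its different in $M$. Then $G_K^a=G_M^{ha-\iota}$ for $a\ge u$, and we are reduced to the integral case.

The integrand defining $s(W_\nu)$ tends uniformly to $1$ on $[1,u]$. It vanishes beyond $\max(r,u)$ and is at least $1/2$ on $(u,r]$. The two estimates follow.
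\end{proof}

\subsection{Global theory}

From now on, a \emph{cover} is a torsor $V$ over $U$ under a finite group $G$. This loses nothing, since a finite \'etale cover has the same conductors as its Galois closure. Let $r_j(V)$ be the conductor of $V$ over the local field at the generic point of $C_j$. Once $u$ is chosen, we put $V_\nu=V\times_K\Spec K_\nu$.

Fix $j\in J$. Put $S=C_j$ and $F=k(S)$, and let $R$ be the local ring of $X$ at the generic point of $S$. Fix $x_1,\dots,x_\delta\in R$ whose reductions form a separating transcendence basis of $F/k$. For a local $\calO_K$-homomorphism $x\colon R\to\calO_\kappa$ and $g\in R$, define $b(g)\in\kappa$ by
\[
x(g)\equiv[\bar g]+\pi[b(g)]\pmod{\pi^2},
\]
and put $b_i=b(x_i)$. Taylor expansion at the point with coordinates $[\bar x_i]$ gives
\begin{equation}\label{jet}
b(g)=b_0(g)+\sum_i\frac{\partial\bar g}{\partial\bar x_i}\,b_i,
\end{equation}
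where $b_0(g)$ lies in the perfection $F^{\mathrm{pf}}$ and does not depend on $x$. If the $x_i$ are \'etale coordinates at a point $\xi\in S$ and $g\in\calO_{X,\xi}$, then $b_0(g)\in\calO_{S,\xi}^{\mathrm{pf}}$.

We call $x$ a \emph{generic point along $S$} if the $b_i$ are algebraically independent over $F$. By (R2), $x$ sends $wg$ to $b(g)\,w\pi$, so such a point is tangentially dominant. By (R3), $V_x$ has the same ramification groups as $V$ has along $S$. We put $s_j(V)=s(V_x)$. The forms of $V_x$ lie in
\[
\calL=\overline F\oplus\overline Fb_1\oplus\dots\oplus\overline Fb_\delta,
\]
which is $\mathrm H_1(L_{\overline F/R})$ with $w\pi=1$ and $wx_i=b_i$. As elements of $\calL$ they do not depend on $x$, and we call them the \emph{forms of $V$ along $S$}.

The Galois group of the local field permutes the forms of each slope, up to roots of unity. Hence, for a sufficiently divisible integer $M$ depending on $V$,
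\begin{equation}\label{Phi}
\Phi=\prod_{a>1}\prod_{\chi\ne0}\omega(\chi)^{M/|G^a|}\quad\text{lies in }F[b_1,\dots,b_\delta].
\end{equation}
For a prime divisor $Z\subset S$, extend $\ord_Z$ to $\overline F$, and then to $\overline F[b_1,\dots,b_\delta]$ as the minimum over the coefficients. Put
\[
\lambda_Z(V)=\frac{\ord_Z\Phi}{M}=\sum_{a>1}\sum_{\chi\ne0}\frac{\ord_Z\omega(\chi)}{|G^a|}.
\]
This number does not depend on the extension of $\ord_Z$.

\begin{lemma}\label{coset}
Let $\Delta'$ be an open subgroup of $\Delta=\pi_1(U_{\overline K})$ that is normal in $\pi_1(U)$. The forms along $S$ of all covers that are trivial on $\Delta'$ lie in finitely many cosets of $k$ in $\calL$. Consequently:
\begin{enumerate}
\item[\textup{(1)}] The forms of all covers lie in countably many cosets of $k$.
\item[\textup{(2)}] Fix $V$ and a real valuation of $\overline F(b_1,\dots,b_\delta)$ that is trivial on $k$. Then the valuations of the forms of $V_\nu$ are bounded independently of $\nu$.
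\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a finite quotient of $\pi_1(U)/\Delta'$ into which $\Delta/\Delta'$ injects. Such quotients are cofinal. The group $Q=G/(\Delta/\Delta')$ is a quotient of $G_K$, so its forms lie in $k$. Hence the image of $\Hom(\Gr^aG,\mathbf F_p)$ in $\calL/k$ has order at most $|\Gr^aG|/|\Gr^aQ|$. The product of these orders over all $a>1$ is at most $|\Delta/\Delta'|$. The images increase with $G$, so they stabilize. This proves the first assertion.

Since $\Delta$ is topologically finitely generated, it has only countably many open subgroups, which gives (1). For (2), one subgroup $\Delta'$ works for all $V_\nu$, and the valuation takes at most two values on the non-zero elements of a coset of $k$.
\end{proof}

\begin{prop}\label{poles}
There is an effective divisor $\Theta$ on $S$ such that, for every cover $V$ and every prime divisor $Z\subset S$,
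\[
\lambda_Z(V)\ge-\ord_Z\Theta+
\begin{cases}
s_j(V)-s_i(V)&\text{if $Z\subset C_i$ for some $i\in J$, $i\ne j$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $\xi$ be the generic point of $Z$. Choose regular parameters $t,z$ of $\calO_{X,\xi}$ such that $t$ defines $S$ and $z$ defines the other component of $C$ through $\xi$, if there is one. We can arrange that $\pi=tz$ if that component is vertical, and that $\pi=t$ in all other cases. Choose $y_2,\dots,y_\delta\in\calO_{X,\xi}$ lifting a separating transcendence basis of $k(Z)$.

Let $\kappa_0$ be an algebraic closure of the rational function field $k(Z)(\tau_1,\dots,\tau_\delta)$. Put $A_0=\calO_{\kappa_0}[[z]]$ if $\pi=t$, and $A_0=\calO_{\kappa_0}[[t,z]]/(tz-\pi)$ if $\pi=tz$. By \'etaleness there is a local homomorphism $\calO_{X,\xi}\to A_0$ that preserves $t$ and $z$ and satisfies
\begin{equation}\label{yi}
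y_l\longmapsto[\bar y_l]+\pi[\tau_l]\qquad(2\le l\le\delta).
\end{equation}
Let $A_m=A_0[g_m]$, where the $g_m$ are compatible $p^m$-th roots of $z+[\tau_1]t$. This ring is regular, and both $(t,g_m)$ and $(z,g_m)$ are regular systems of parameters.

The union of the $(A_m)_{(t)}$ has uniformizer $\pi$ and residue field $\kappa_0((z))^{\mathrm{pf}}$. So it embeds in $\calO_\kappa$, where $\kappa$ is an algebraic closure of $\kappa_0((z))$ with $\ord z=1$. This gives a point $x\colon R\to\calO_\kappa$. The element $z+[\tau_1]t$ has all $p$-power roots, so its image is a Teichm\"uller representative. Thus $b(y_l)=\tau_l$, and $b(z)$ is $-\tau_1$ if $\pi=t$ and $-\tau_1/z$ if $\pi=tz$.

The residue field of $\ord$ on $\overline F\subset\kappa$ is algebraic over $k(Z)$. Hence $x$ is generic along $S$, and $\ord$ on $\calL$ is the minimum of $\ord_Z$ over the coefficients in the basis $1,\tau_1,\dots,\tau_\delta$. By \eqref{jet}, this basis differs from $1,b_1,\dots,b_\delta$ by a matrix over $F^{\mathrm{pf}}$ that does not depend on $V$. For all but finitely many $Z$, the $x_l$ are \'etale coordinates at $\xi$, and then this matrix is invertible over $\calO_{S,\xi}^{\mathrm{pf}}$. Therefore $|\lambda_Z(V)-\lambda(V_x)|$ is bounded independently of $V$, and it is zero outside a fixed finite set of divisors $Z$.

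Apply Proposition \ref{two} to $A_m$ with $m$ large, using Remark \ref{sep}. If $Z$ lies on no other component of $C$, then $n_z=0$ and $\lambda(V_x)\ge0$. If it lies on a horizontal component, then $n_z<|G|$ by tameness, and $\lambda(V_x)\ge-1$.

Suppose that $Z\subset C_i$. By symmetry, the union of the $(A_m)_{(z)}$ gives a generic point along $C_i$. For large $m$, formula \eqref{valdisc} then computes both $n_t$ and $n_z$. We obtain $(n_t-n_z)/|G|\ge s_j(V)-s_i(V)-1$, so $\lambda(V_x)\ge s_j(V)-s_i(V)-2$.
\end{proof}

\begin{thm}\label{harnack}
The differences $|s_i(V)-s_j(V)|$ and $|r_i(V)-r_j(V)|$, for $i,j\in J$, are bounded independently of the cover $V$.
\end{thm}

\begin{proof}
All degrees are taken in the fixed projective embedding. The divisor of a non-zero coefficient of $\Phi$ has degree zero, so $\sum_Z\lambda_Z(V)\deg Z\le0$. By Proposition \ref{poles}, the numbers
\[
\sum_{i\ne j}\bigl(s_j(V)-s_i(V)\bigr)\deg(C_i\cap C_j)\qquad(j\in J)
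\]
are bounded above independently of $V$. Their sum is zero, so they are also bounded below. They are the values of a weighted Laplacian of the function $j\mapsto s_j(V)$ on the dual graph of $X_k$. This graph is connected, so the kernel of the Laplacian consists of the constants. Hence $|s_i(V)-s_j(V)|\le c_1$ for a constant $c_1$.

If $r_i(V)<r_j(V)$, apply this bound to the covers $V_\nu$ with $u=r_i(V)$. Lemma \ref{aux} gives $r_j(V)-r_i(V)\le2c_1$.
\end{proof}

\begin{cor}\label{uniform}
After enlarging $\Theta$, the following hold for every cover $V$, every prime divisor $Z\subset S$ and every extension of $\ord_Z$ to $\overline F$.
\begin{enumerate}
\item[\textup{(1)}] We have $\lambda_Z(V)\ge-\ord_Z\Theta$. Thus the coefficients of $\Phi$ are sections of $\calO_S(M\Theta)$.
\item[\textup{(2)}] Every top form $\omega$ of $V$ satisfies $\ord_Z\omega\ge-2\ord_Z\Theta$.
\end{enumerate}
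\end{cor}

\begin{proof}
Assertion (1) follows from Proposition \ref{poles} and Theorem \ref{harnack}.

For (2), we may assume that $\ord_Z\omega<0$. Take $u=r_j(V)$. Together with $0$, the top forms of $V_\nu$ form an $\mathbf F_p$-vector space $\Omega_\nu\subset\calL$. It contains $\omega$ and at least $|Q_\nu^u|$ elements of $k$. Each top form has weight $1/|\Omega_\nu|$, and the total weight of the other forms tends to $0$.

The elements of $\Omega_\nu$ of valuation greater than $\ord_Z\omega$ form a proper subgroup. So at least half of the elements have valuation at most $\ord_Z\omega$. The elements of positive valuation form a subgroup that meets $k$ trivially, so their proportion tends to $0$. By Lemma \ref{coset}(2), we get $\limsup_\nu\lambda_Z(V_\nu)\le\frac12\ord_Z\omega$. Now apply (1) to $V_\nu$.
\end{proof}

The last lemma of this section is a form of Dwork's transfer principle.

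\begin{lemma}\label{split}
Let $\xi\in S$ lie on no other component of $C$. Choose \'etale coordinates at $\xi$ and a local $\calO_K$-homomorphism $x_0\colon\calO_{X,\xi}\to\calO_{\kappa_0}$. Let $\rho>r_j(V)$ be rational. On the polydisc $\{v(T_i)\ge\rho\}$ centered at $x_0$, the torsor $V$ is isomorphic to the pullback of $V_{x_0}$.
\end{lemma}

\begin{proof}
Let $B$ be the normalization of $\calO_{X,\xi}$ in $V$, and fix a presentation of this algebra. Choose a rational number $a$ with $r_j(V)<a<\rho$. The Taylor map $g\mapsto\sum_\alpha(\partial^\alpha g/\alpha!)T^\alpha$ on $\calO_{X,\xi}$ has coefficients in $\calO_{X,\xi}$.

Consider first the polydisc $\{v(T_i)\ge a\}$ over the completed algebraic closure of the local field along $S$. On it, the Taylor map is congruent to the constant map modulo $\pi^a$. So the generators of $B$ map the pullback of $V$ into the affinoid of (R1). The $|G|$ points above $T=0$ go to distinct components. Hence this pullback is split.

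By the Cauchy estimates, $v(\partial^\alpha\beta/\alpha!)\ge-a|\alpha|$ for all $\beta\in B$, at every prime of $B$ above $(\pi)$. These derivatives lie in $B[1/\pi]$ and $B$ is normal, so the same bounds hold at the points above $x_0$. The Taylor series of the elements of $B$ at $x_0$ therefore converge for $v(T_i)\ge\rho$. They define the required isomorphism of torsors.
\end{proof}

\section{Main Theorem}

Assume that $\delta\ge2$, and let $Y$ be a transversal hypersurface of degree $d$. For $j\in J$, the divisor $Y\cap C_j$ is smooth and ample in $C_j$, hence irreducible. We write $r_j^Y(V)$ and $s_j^Y(V)$ for the invariants of $V|_{U\cap Y}$ along it.

\begin{definition}
Let $\alpha\notin k$ be algebraic over $k(C_j)$. A prime divisor $Z\subset C_j$ is a \emph{level divisor} of $\alpha$ if $\ord_Z(\alpha-\gamma)>0$ for some $\gamma\in k$ and some extension of $\ord_Z$.
\end{definition}

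The level divisors of $\alpha$ are images of components of members of a pencil on a finite cover of $C_j$. So they lie in finitely many families of dimension at most one.

\begin{thm}\label{main}
There are constants $c$, $d_0$ and $d(n)$ for $n\ge1$, and countable sets $\mathcal A_j$ of non-constant algebraic functions on $C_j$, all independent of $Y$ and $V$, such that
\begin{equation}\label{ineq}
\Bigl(1-\frac cd\Bigr)r_j(V)\le r_j^Y(V)\le r_j(V)
\end{equation}
for every cover $V$ and every $j\in J$. Moreover $r_j^Y(V)=r_j(V)$ in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] The group $G$ embeds in $\GL_n(\Lambda)$ for a field $\Lambda$ of characteristic $\ne p$, and $d\ge d(n)$.
\item[\textup{(2)}] The divisor $Y\cap C_j$ is not a level divisor of any member of $\mathcal A_j$, and $d\ge d_0$.
\end{enumerate}
\end{thm}

Since $J$ is finite, we may fix $j$ and keep the notation of Section 1.2. Enlarge $\Theta$ so that it is non-zero and $d\bar x_i\in\Gamma(S,\Omega^1_S(\Theta))$. We also require its support to contain the intersections of $S$ with the other components of $C$, and every divisor at whose generic point the $x_i$ are not \'etale coordinates. Put $\theta=\deg\Theta$ and $Z=Y\cap S$. If $d>\theta$, then $Z$ is not a component of $\Theta$.

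We first join a generic point of $X$ to a generic point of $Y$ by a disc. Let $\xi$ be the generic point of $Z$, and let $y$ be an equation of $Y$ at $\xi$. Take $y_2,\dots,y_\delta$ and $\kappa_0$ as in the proof of Proposition \ref{poles}. Define $\calO_{X,\xi}\to\calO_{\kappa_0}[[z]]$ by \eqref{yi} and
\[
y\longmapsto z\,(1+\pi[\tau_1]).
\]
Setting $z=0$ gives a point $x_0$ of $Y$ that is generic along $Z$.

Put $g_m=z^{1/p^m}$ and $A_m=\calO_{\kappa_0}[[g_m]]$, and let $\kappa$ be an algebraic closure of $\kappa_0((z))$. The union of the $(A_m)_{(\pi)}$ embeds in $\calO_\kappa$. This gives a generic point $x$ along $S$, with $b(y)=\tau_1z$ and $b(y_l)=\tau_l$. Let $\ord^Y$ be the valuation of $\kappa$ with $\ord^Yz=1$, and put $\lambda^Y(V)=\lambda(V_x)$. For $\omega=\alpha_0+\alpha_1b(y)+\sum_{l\ge2}\alpha_lb(y_l)\in\calL$ we have
\begin{equation}\label{ordY}
\ord^Y\omega=\min\{\ord_Z\alpha_0,\ \ord_Z\alpha_1+1,\ \ord_Z\alpha_2,\dots,\ord_Z\alpha_\delta\}.
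\end{equation}

\begin{prop}\label{loss}
We have $r_j^Y(V)\le r_j(V)$. For rational $u$ with $r_j^Y(V)\le u\le r_j(V)$, we have
\[
r_j(V)-u\le2\,r_j(V)\liminf_\nu\lambda^Y(V_\nu).
\]
\end{prop}

\begin{proof}
Let $V'$ be the product of $V$ with a finite Galois extension of $K$. Let $G'$ be its group, and let $e_0$ be the order of its inertia group at $x_0$. We claim that
\begin{equation}\label{claim}
-1/e_0\le s_j(V')-s_j^Y(V')\le r_j(V)\,\lambda^Y(V').
\end{equation}
Both assertions follow by taking $V'=V_\nu$ and applying Lemma \ref{aux}. For the first one, take $u=r_j(V)$ and note that $e_0\to\infty$.

Let $m$ be so large that Remark \ref{sep} applies, and let $B$ be the normalization of $A_m$ in $V'$. Its discriminant is a unit times a power of $\pi$, and the exponent is given by \eqref{valdisc} at $x$. The ring $B/g_mB$ is an order in $V'_{x_0}$ whose discriminant has the same valuation. Comparing it with the maximal order gives the left inequality of \eqref{claim}.

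For the right inequality, fix a rational number $\rho>r_j(V)$. Let $N$ be the largest integer with $N\equiv1\pmod{p|G'|}$ and $N\le p^m/\rho$. Consider the regular $A_m$-algebra
\[
A'=\calO_{\kappa_0}[\pi^{1/N}][[g_m,t]]/(g_mt-\pi^{1/N}).
\]
The completion of $A'_{(t)}$ is obtained from that of $(A_m)_{(\pi)}$ by adjoining $\pi^{1/N}$. So the separability hypothesis of Proposition \ref{two} still holds, and $x$ extends to $A'_{(t)}$.

On the completion of $A'_{(g_m)}$ we have $v(y)=p^m/N\ge\rho$, where $v(\pi)=1$. By Lemma \ref{split}, the torsor $V$, and hence $V'$, is pulled back from $x_0$ there. This completion has ramification index one over $\calO_{\kappa_0}[\pi^{1/N}]$ and separable residue extension. So base change to it preserves maximal orders.

Apply Proposition \ref{two} to $A'$ over $K(\pi^{1/N})$, with $g_m$ in the role of $z$. By \eqref{valdisc} and Remark \ref{tame}, the numbers $n_t/|G'|-Ns_j(V')$ and $n_z/|G'|-Ns_j^Y(V')$ lie in $[0,1)$. Since $\ord^Yg_m=p^{-m}$, we obtain
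\[
\lambda^Y(V')\ge p^{-m}\Bigl(N\bigl(s_j(V')-s_j^Y(V')\bigr)-2\Bigr).
\]
Let $m\to\infty$, so that $N/p^m\to1/\rho$. Then let $\rho\to r_j(V)$.
\end{proof}

To bound $\lambda^Y$ we use heights on the smooth projective variety $Z$. For a non-zero polynomial $\Psi$ over $k(Z)$, put
\[
\hgt\Psi=-\sum_W\ord_W(\Psi)\deg W,
\]
where $W$ runs over the prime divisors of $Z$ and $\ord_W$ is the minimum over the coefficients. The height is non-negative and invariant under scalars. It is additive in products by Gauss's lemma. If the coefficients of $\Psi$ are global sections of a line bundle, then $\hgt\Psi$ is at most the degree of that bundle.

Assume that $d>\theta$. By \eqref{jet}, the linear part of the reduction of $b(y)$ along $Z$ is $\eta=\sum_i(\partial\bar y/\partial\bar x_i)|_Z\,b_i$. We have
\begin{equation}\label{height}
\hgt\eta\ge d(d-\theta).
\end{equation}
Indeed, $d\bar y=\sum_i(\partial\bar y/\partial\bar x_i)\,d\bar x_i$ is a non-zero rational section of the conormal bundle $\calO_Z(-Z)$. This is a subbundle of $\Omega^1_S|_Z$ of degree $-d^2\deg S$. The order of this section at $W$ is at least $\ord_W\eta-\ord_W(\Theta|_Z)$. Summing over $W$ gives $-d^2\deg S\ge-\hgt\eta-d\theta$.

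We call a form $\omega$ \emph{conormal} if, after it is scaled to have $\ord_Z\omega=0$, its reduction is a multiple of that of $b(y)$. By \eqref{ordY}, we have $\ord^Y\omega\le\ord_Z\omega+1$ for all $\omega$, and $\ord^Y\omega=\ord_Z\omega$ if $\omega$ is not conormal.

\begin{prop}\label{small}
If $d>3\theta$, then $\lambda^Y(V)\le3\theta/d$ for every cover $V$.
\end{prop}

\begin{proof}
Let $\Phi$ be as in \eqref{Phi}. Put $\mu_0=\ord_Z\Phi$, and let $\mu_1$ be the number of conormal factors of $\Phi$, counted with multiplicity. Then $M\lambda^Y(V)\le\mu_0+\mu_1$.

By Corollary \ref{uniform}(1), we have $\mu_0\ge0$, and the coefficients of $\Phi$ are sections of $\calO_S(M\Theta-\mu_0Z)$, not all zero on $Z$. In particular $\mu_0d\le M\theta$. Restrict these sections to $Z$, and let $\Psi$ be the homogeneous part of highest degree of the resulting polynomial. Then $\eta^{\mu_1}$ divides $\Psi$. By \eqref{height},
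\[
\mu_1\,d(d-\theta)\le\hgt\Psi\le Md\theta.
\]
Hence $\lambda^Y(V)\le\theta/d+\theta/(d-\theta)\le3\theta/d$.
\end{proof}

\begin{proof}[Proof of \eqref{ineq}]
Take $c=6\theta$. If $d>3\theta$, combine Propositions \ref{loss} and \ref{small} with $u=r_j^Y(V)$. For smaller $d$ the left inequality is trivial.
\end{proof}

For the two cases of equality we isolate the top forms. Put $r=r_j(V)$. If $r>1$, put $q=|G^r|$ and let $P\in\kappa^\times$ be the product of the $q-1$ top forms of $V_x$.

\begin{lemma}\label{top}
If $d>3\theta$ and $r_j^Y(V)<r$, then $0<\ord^YP\le3q\theta/d$.
\end{lemma}

\begin{proof}
Choose a rational number $u$ with $r_j^Y(V)\le u<r$ and $G^u=G^r$. The ramification group of $V_\nu$ of index $r$ is $G^r\times1$. So for $u\le a\le r$ its group of index $a$ is $G^r\times Q_\nu^a$. The forms of $V_\nu$ of slope at least $u$ are therefore the top forms of $V$, each with weight $1/q$, and certain elements of $k^\times$. The other forms have total weight tending to $0$, and their valuations are bounded by Lemma \ref{coset}(2). Thus $\lambda^Y(V_\nu)\to(\ord^YP)/q$. Now apply Propositions \ref{loss} and \ref{small}.
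\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(2)}]
Choose representatives of the countably many cosets in Lemma \ref{coset}(1). Let $\mathcal A_j$ be the set of their non-constant coefficients in the basis $1,b_1,\dots,b_\delta$. Put $d_0=3\theta+1$.

Suppose that $d\ge d_0$ and $r_j^Y(V)<r$. By Lemma \ref{top}, some top form $\omega$ has $\ord^Y\omega>0$. Let $\widetilde S$ be the normalization of $S$ in the field generated by the coefficients of $\omega$. Let $\widetilde Z\subset\widetilde S$ be the prime divisor defined by $\ord^Y$. By Corollary \ref{uniform}(2), the coefficients of $\omega$ are sections of the pullback of $\calO_S(2\Theta)$. In particular $\ord_Z\omega\ge0$.

If $\ord_Z\omega=0$, then $\omega$ is conormal. Restrict its linear part to $\widetilde Z$ and take the norm to $k(Z)$. We get a non-zero multiple of $\eta^f$ whose coefficients are sections of $\calO_Z(2f\Theta)$, where $f=[k(\widetilde Z):k(Z)]$. So $\hgt\eta\le2d\theta$, contradicting \eqref{height}.

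Therefore $\ord_Z\omega>0$. Any non-zero coefficient of $\omega$ is then non-constant, vanishes along $\widetilde Z$, and differs from a member of $\mathcal A_j$ by a constant. So $Z$ is a level divisor of that member.
\end{proof}

For bounded rank, it remains to bound the denominator of $\ord^YP$. The order and the conductor of the cover are still unbounded.

\begin{prop}\label{denom}
There is an integer $N(n)\ge1$, depending only on $n$ and $K$, with the following property. If $r>1$ and $G$ embeds in $\GL_n(\Lambda)$ for a field $\Lambda$ of characteristic $\ne p$, then $N(n)\ord^YP\in\Z$.
\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $n$ and $K$.

\emph{Step 1: the inertia group $G^1$ has an abelian subgroup $H\supset G^r$ of bounded index $h$.}
We may assume that $\Lambda$ is algebraically closed. The representation of the $p$-group $G^{1+}$ is monomial, so $G^{1+}$ has an abelian subgroup of index at most $n!$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Is08}, it has a characteristic abelian subgroup of index at most $(n!)^2$. The product $H_1$ of this subgroup with the center is abelian and normal in $G^1$. It contains $G^r$, because the last ramification group is central in $G^{1+}$ \cite[IV, \S2]{Se68}.

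A cyclic complement of $G^{1+}$ in $G^1$ permutes the at most $n$ characters of $H_1$ that occur in $\Lambda^n$. The kernel $H_2$ of this action centralizes $H_1$. Take $H=H_1\times H_2$.

\emph{Step 2: a bounded number of $p$-th roots makes the fixed field of $H$ totally ramified.}
Let $\calE_m\subset K_\kappa$ be the fraction field of the completed strict henselization of $(A_m)_{(\pi)}$. Its residue field is $F_m=(\kappa_0((z))^{\mathrm{sep}})^{1/p^m}$, with $p$-basis $g_m$. The field $\calE_m$ lies between the local field along $S$ and $K_\kappa$. So over $\calE_m$ the cover has Galois group $G^1$ and conductor $r$.

Let $M_m/\calE_m$ and $M_\infty/K_\kappa$ be the extensions of degree $h$ corresponding to $H$. The trace of $1$ is $h$, so the valuations of their discriminants are less than $h'=h(v(h)+1)$.

The residue field of $M_m$ is $F_{m+i}$ for some $i\ge0$. Neither $i$ nor the valuation of the discriminant increases with $m$. If the latter is the same at levels $m$ and $m+1$, then $\calO_{M_{m+1}}=\calO_{M_m}\otimes\calO_{\calE_{m+1}}$. If moreover $i>0$, the residue field of this ring is again $F_{m+i}$, so $i$ drops. Hence $M_m/\calE_m$ is totally ramified for $m\ge m_1=h+h'$. Fix a uniformizer $\varpi$ of $M_{m_1}$. It is a uniformizer of all later $M_m$ and of $M_\infty$.

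\emph{Step 3: the top forms over $M_\infty$ are defined at a bounded level.}
Let $\chi\ne0$ be a character of $G^r$, and extend it to a character $\psi$ of $H$. Let $a_m$ be the conductor of $\psi$ over $M_m$, for $m_1\le m\le\infty$. These are integers. By Herbrand's formula, $hr-a_\infty$ is the valuation of the discriminant of $M_\infty/K_\kappa$. In particular $hr\in\Z$, and by (R1),
\[
hr\ge a_m\ge a_{m+1}\ge a_\infty>hr-h'.
\]
So $a_m=a_{m+1}$ for some $m\le m_1+h'$. The characteristic form of $\psi$ over $M_{m+1}$ is then the image of the one over $M_m$. As $wg_m$ maps to $0$, it is a non-zero multiple of $\varpi^{-a_m}w\varpi$. By (R4), the coefficient lies in $F_{m_2}$, where $m_2=m_1+h'+2$. This form remains non-zero over $M_\infty$. Hence $a_\infty=a_m$ and
\begin{equation}\label{rational}
\ch_{M_\infty}(\chi)/w\varpi\in F_{m_2}\cdot\varpi^{-a_\infty}.
\end{equation}

\emph{Step 4: descent.}
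Let $L/K_\kappa$ be the Galois extension defined by $V_x$. The norm from $L$ to $M_\infty$ is surjective because $\kappa$ is algebraically closed. Choose a uniformizer of $L$ with norm $\varpi$, and put $\pi'=N_{M_\infty/K_\kappa}\varpi\in\calE_{m_1}$. Apply Lemma \ref{disc}(2) to $L/K_\kappa$ and to $L/M_\infty$, and compare the results by Lemma \ref{disc}(1). This gives
\[
P\cdot(\pi^{1-r}/\pi')^{q-1}\ \sim\
\frakD_{M_\infty/K_\kappa}(\varpi)^{1-q}\prod_{\chi\ne0}\frac{\ch_{M_\infty}(\chi)}{w\varpi}.
\]
By \eqref{rational}, the right side is represented by an element of $M_{m_2}$. Since $hr\in\Z$, it follows that $P^h\in F_{m_2}$.

The automorphisms of $\kappa$ over $\kappa_0((z))$ permute the top forms up to $h$-th roots of unity, so they fix $P^h$. Therefore $P^{hp^{m_2}}\in\kappa_0((z))$. Both $h$ and $m_2$ are bounded, which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(1)}]
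Put $d(n)=3\theta p^nN(n)+1$. Suppose that $d\ge d(n)$ and $r_j^Y(V)<r$. The elementary abelian $p$-group $G^r\subset\GL_n(\Lambda)$ has order $q\le p^n$. Lemma \ref{top} gives $0<\ord^YP<1/N(n)$, contradicting Proposition \ref{denom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Let $k$ again be an arbitrary perfect field, and let $\delta\ge3$. Since $K$ has characteristic zero, \cite[Theorem 1.1]{EK16} shows that $\pi_1(U\cap Y)\to\pi_1(U)$ is an isomorphism; see also \cite[proof of Lemma 2.4]{O25b}. We identify the two groups. A finite quotient, with associated cover $V$, factors through $\pi_1(X,D)$ if and only if $r_j(V)\le m_j$ for all $j$. It factors through $\pi_1(Y,E)$ if and only if $r_j^Y(V)\le m_j$ for all $j$. These conductors can be computed over $\calO_K\otimes_{W(k)}W(\bar k)$, where Theorem \ref{main} applies.

The right inequality of \eqref{ineq} gives the surjection \eqref{map}, and the left one gives (3). Theorem \ref{main}(2) gives (2). For discrete $\Lambda$, assertion (1) is Theorem \ref{main}(1) applied to the image of the representation.

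An $\ell$-adic representation has a stable lattice over the ring of integers of a finite extension of $\Q_\ell$. The kernel of reduction is a pro-$\ell$ group, whereas the ramification groups of index greater than $1$ are pro-$p$ groups. So the representation and its reduction have the same conductors, and (1) follows in this case too.
\end{proof}

\end{document}
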